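# On Interbasis Expansions for the Higgs Oscillator at an Arbitrary Angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The expansion between two spherical bases of the isotropic oscillator on the two-dimensional sphere is studied for equatorial axes that meet at an arbitrary angle. The squared modulus of each coefficient is expressed through a Wronskian of two terminating ${}_5F_4$ series. In the semiclassical limit the largest coefficient of level $n$ is shown to have order $n^{-1/4}$ below an explicit critical angle and order $n^{-1/5}$ above it. In the second case the limiting constant is determined. That case has no counterpart in flat space.

## 1 Introduction

The subject of this paper is the Higgs oscillator [1], a particle on the sphere $s_1^2+s_2^2+s_3^2=R^2$ in the potential

$$V=\frac{\alpha^2R^2}{2}\,\frac{s_1^2+s_2^2}{s_3^2}.\tag{1}$$

Its Schrödinger equation separates in spherical coordinates about the $s_3$ axis and about every equatorial axis. Hakobyan and Pogosyan [2] treated the three coordinate axes. They expressed the polar–equatorial coefficients through continued Clebsch–Gordan coefficients, and noted that two perpendicular equatorial axes lead to a ${}_4F_3(1)$. The latter is a Racah polynomial [3,4], and permutations of axes are understood in all dimensions [5]. For other angles, sums and integrals are available from the representation theory of orthogonal groups [6].

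Our purpose is to treat an arbitrary angle $\chi$ between the axes. Section 4 gives the transition probabilities in closed hypergeometric form (Theorem 1). Section 5 finds the size of the largest coefficient (Theorem 2). In flat space the coefficients are Wigner $d$-functions, and the Haagerup–Schlichtkrull inequality [7] bounds them by $C|\sin2\chi|^{-1/2}(n+1)^{-1/4}$. We show that on the sphere this decay rate holds below a critical angle and fails above it, because of a swallowtail caustic.

Section 4 uses a known mechanism, the passage from a self-adjoint equation of order four to its exterior square [8]. The closest earlier results of that kind are the Clausen-type formulas of Almkvist, van Straten and Zudilin [9] for special parameters, and the monodromy classification in [10]. Section 5.2 adapts the dispersive method of Koch, Tataru and Zworski [11]. Higher caustics of a different type were found for the $9j$ symbol in [12].

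## 2 Spherical coordinates with an equatorial axis

Let $(\theta,\varphi)$ be the spherical coordinates about the $s_3$ axis, and let $L=-i\partial_\varphi$. Each angle $\chi$ defines a further system

$$s_1\cos\chi-s_2\sin\chi=R\cos\theta',\quad s_1\sin\chi+s_2\cos\chi=R\sin\theta'\cos\varphi',\quad s_3=R\sin\theta'\sin\varphi'.\tag{2}$$

Up to reflections, $\chi=0$ and $\chi=\pi/2$ are the second and third systems of [2]. The operator $e^{i\chi L}$ takes a function of the coordinates with $\chi=0$ to the same function of the coordinates (2). Any pair of equatorial axes can therefore be reduced to the pair $(0,\chi)$.

## 3 Higgs oscillator on the two-dimensional sphere

### 3.1 Wave functions

Put

$$\nu=\sqrt{\alpha^2R^4+\tfrac14},\qquad N=n+\nu+1,\qquad A_k=k+\nu+\tfrac12,\qquad \sigma=N^2+\nu^2 .$$

The formulas below hold for every $\nu\ge0$, which includes the Zernike system $\nu=0$ of [4].

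The level $n$ has energy $(N^2-\nu^2)/2R^2$. Its states on the hemisphere are $(\cos\theta)^{\nu+1/2}P(q_1,q_2)$, where $q_i=s_i/R$. Here $P$ is a polynomial of degree $n$, orthogonal to all lower degrees for the weight $(1-q_1^2-q_2^2)^\nu$ on the unit disk. Such a polynomial is determined by its homogeneous part of degree $n$, which we call its top part.

The two orthonormal bases of [2] that we need are as follows.

- The polar basis has $L=m\in\{-n,-n+2,\dots,n\}$. Its top parts are proportional to $\zeta^{(n+m)/2}\bar\zeta^{(n-m)/2}$, where $\zeta=q_1+iq_2$.
- The basis $\Psi_0,\dots,\Psi_n$ separates in (2) with $\chi=0$. Its polynomials are proportional to
$$C_{n-k}^{k+\nu+1}(q_1)\,(1-q_1^2)^{k/2}\,C_k^{\nu+1/2}\Big(q_2\big/\sqrt{1-q_1^2}\Big).$$

The basis attached to the angle $\chi$ is $\Psi_l^\chi=e^{i\chi L}\Psi_l$.

### 3.2 Algebra

By Gegenbauer's equation, $J\Psi_k=A_k^2\Psi_k$, where $J$ acts on the polynomial factor as

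$$J=-(1-q_1^2-q_2^2)\partial_2^2+(2\nu+2)q_2\partial_2+(\nu+\tfrac12)^2 .$$

On top parts it sends $\zeta^i\bar\zeta^j$ to

$$\big[2ij+(\nu+1)n+(\nu+\tfrac12)^2\big]\zeta^i\bar\zeta^j-i(i+\nu)\zeta^{i-1}\bar\zeta^{j+1}-j(j+\nu)\zeta^{i+1}\bar\zeta^{j-1}.$$

Put $x=m/2$. With suitable phases, $J$ is therefore a real symmetric tridiagonal matrix in the polar basis, and the components $u_x$ of $\Psi_k$ satisfy

$$b_{x+1/2}u_{x+1}+b_{x-1/2}u_{x-1}=(A_k^2-d(x))u_x,\tag{3}$$

$$d(x)=\frac\sigma2-\frac14-2x^2,\qquad b_y^2=\beta(y)=\Big(y^2-\frac\sigma4\Big)^2-\frac{N^2\nu^2}{4}.$$

Note that $\beta(\pm\frac{n+1}2)=0$. We take the $u_x$ real. Up to phases they are the Clebsch–Gordan coefficients of [2].

The top part of $\Psi_k$ is proportional to $q_1^nC_k(\tau)$, where $C_k=C_k^{\nu+1/2}$ and $\tau=q_2/(iq_1)$. On the second factor $L$ acts as $-(1-\tau^2)\partial_\tau-n\tau$. The Gegenbauer recurrences give

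$$2A_k\big[(1-\tau^2)C_k'+n\tau C_k\big]=(n-k)(k+1)C_{k+1}+(k+2\nu)(n+k+2\nu+1)C_{k-1}.$$

Hence the signs of the $\Psi_k$ can be chosen so that

$$L\Psi_k=a_{k+1}\Psi_{k+1}+a_k\Psi_{k-1},\qquad a_k=\sqrt{\frac{k(k+2\nu)(n+1-k)(n+k+2\nu+1)}{4A_{k-1}A_k}},\tag{4}$$

with $a_0=a_{n+1}=0$.

Finally, write $J=d(L/2)+J_++J_-$, where $J_\pm$ shifts $m$ by $\pm2$. The integral of motion diagonalized by the basis $\Psi^\chi_l$ is

$$J_\chi=d(L/2)+e^{2i\chi}J_++e^{-2i\chi}J_-=\cos2\chi\,J+\sin^2\chi\,(\sigma-\tfrac12-L^2)+i\sin\chi\cos\chi\,[L,J].\tag{5}$$

## 4 Interbasis expansions

Consider the expansion $\Psi_l^\chi=\sum_kU_{kl}(\chi)\Psi_k$. If $u_x$ and $v_x$ are the polar components of $\Psi_k$ and $\Psi_l$, then

$$U_{kl}(\chi)=\sum_xe^{2i\chi x}u_xv_x=U_{lk}(\chi).\tag{6}$$

In this section we assume $k\ge l$ and write $A=A_k$, $B=A_l$, $z=\sin^2\chi$. By (4), $i^{l-k}U_{kl}$ is real for real $\chi$, has parity $(-1)^{k-l}$, and

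$$U_{kl}(\chi)=\frac{a_{l+1}\cdots a_k}{(k-l)!}(i\chi)^{k-l}\big(1+O(\chi^2)\big).\tag{7}$$

### 4.1 Differential equation in the angle

Put $t=2i\chi$, $D=d/dt$, $s=\sinh\frac t2$, $c=\cosh\frac t2$, $T=s/c$, and

$$\delta=\frac{A^2-B^2}2,\qquad\gamma=\frac{A^2+B^2-\sigma}4+\frac18,\qquad S=\frac{A^2+B^2}2-d(D)=2(D^2+\gamma).$$

Together with $Y=\sum_xe^{xt}u_xv_x$ we use the sums

$$P=\sum_ye^{yt}b_yu_{y+1/2}v_{y-1/2},\qquad Q=\sum_ye^{yt}b_yu_{y-1/2}v_{y+1/2}.$$

Multiply (3) by $e^{xt}v_x$ and sum over $x$, and do the same with $u$ and $v$ exchanged. The sum and the difference of the two results are

$$c(P+Q)=SY,\qquad s(Q-P)=\delta Y.\tag{8}$$

Next multiply (3) by $b_{x+1/2}v_{x+1}-b_{x-1/2}v_{x-1}$ and add the same relation with $u$ and $v$ exchanged. The mixed terms on the left cancel. Summation with the weight $e^{xt}$ gives

$$2\big[e^{-t}\beta(D-\tfrac12)-e^t\beta(D+\tfrac12)\big]Y=-2S\big(s(P+Q)\big)+2\delta c(Q-P).$$

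There are no boundary terms, because $\beta$ vanishes at both ends. By (8),

$$\big[e^t\beta(D+\tfrac12)-e^{-t}\beta(D-\tfrac12)-STS+\delta^2/T\big]Y=0.$$

Let $e_1=((1-\sigma)^2-4N^2\nu^2)/16$. Then

$$e^{\pm t}\beta(D\pm\tfrac12)=D^2e^{\pm t}D^2+\tfrac{1-\sigma}2De^{\pm t}D+e_1e^{\pm t},$$

$$STS=4\big(D^2TD^2+2\gamma DTD+\gamma T''+\gamma^2T\big),\qquad T''=-T/2c^2 .$$

We obtain the self-adjoint equation

$$(pY'')''+(rY')'+gY=0,\tag{9}$$

$$p=s^2T,\qquad r=T\Big(\frac{1-\sigma}2c^2-2\gamma\Big),\qquad g=T\Big(e_1c^2+\frac\gamma{2c^2}-\gamma^2\Big)+\frac{\delta^2}{4T}.$$

The point $t=0$ is regular singular, with indicial equation $\lambda^4-2(A^2+B^2)\lambda^2+(A^2-B^2)^2=0$. Its exponents are thus $\pm A\pm B$.

### 4.2 Equation for the Wronskians

For a solution of (9) put $y_0=Y$, $y_1=Y'$, $y_2=pY''$ and $y_3=y_2'+rY'$. For two solutions put $w_{ij}=y_i\tilde y_j-y_j\tilde y_i$, and let $w=w_{01}$ be their Wronskian. With $\mathcal L=DpD+r$, differentiation gives

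$$w_{02}=pw',\qquad \mathcal Lw=w_{12}+w_{03},\qquad w_{12}'=w_{03}'=w_{13},$$

$$pw_{13}'=w_{23}+pgw,\qquad w_{23}'=-rw_{13}+pgw'.$$

Consequently $\langle Y,\tilde Y\rangle=w_{12}-w_{03}$ is a constant, and

$$\mathcal LD\mathcal Lw=4pg\,w'+2(pg)'w.\tag{10}$$

Introduce $Z=s^2=-z$ and $\vartheta=TD=z\,d/dz$. For a function $F$ let $[F]$ be the operator $\frac12(F\vartheta+\vartheta F)$. Then

$$T\mathcal L=s\mathcal Ms,\qquad \mathcal M=\vartheta^2+\mu_0-2\gamma c^{-2},\qquad\mu_0=\tfrac14-\tfrac\sigma2 .$$

After multiplication by $T$, equation (10) says that $\omega=sw$ is annihilated by $\mathcal M[c^2]\mathcal M-4[Tg]$. To expand this operator we use

$$[c^2]=\vartheta+s\vartheta s,\qquad c^{-2}[c^2]c^{-2}=[c^{-2}],$$

$$c^{-2}[c^2](\vartheta^2+\mu_0)+(\vartheta^2+\mu_0)[c^2]c^{-2}=2\vartheta(\vartheta^2+\mu_0)-[Zc^{-4}],$$

$$Tg=e_1Z+\tfrac12\gamma Zc^{-4}-\gamma^2Zc^{-2}+\tfrac14\delta^2 .$$

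The terms $[Zc^{-4}]$ cancel, and $[c^{-2}]+[Zc^{-2}]=\vartheta$. Since $\vartheta s=s(\vartheta+\frac12)$, what remains is

$$\vartheta\big((\vartheta^2+\mu_0-2\gamma)^2-\delta^2\big)+s\,\vartheta\big((\vartheta^2+\mu_0+\tfrac14)^2-\vartheta^2-4e_1\big)\,s .$$

Both brackets factorize, and we arrive at a hypergeometric equation:

$$\vartheta(\vartheta^2-A^2)(\vartheta^2-B^2)\,\omega=z\,(\vartheta+\tfrac12)\big((\vartheta+\tfrac12)^2-N^2\big)\big((\vartheta+\tfrac12)^2-\nu^2\big)\,\omega .\tag{11}$$

Its Frobenius solutions with exponents $A$ and $-B$ are $Z^AF_1(z)$ and $Z^{-B}F_2(z)$, where

$$F_1={}_5F_4\left(\begin{matrix}k-n,\ n+k+2\nu+2,\ k+1,\ k+\nu+1,\ k+2\nu+1\\ k+\nu+\frac32,\ 2k+2\nu+2,\ k+l+2\nu+2,\ k-l+1\end{matrix}\,\middle|\,z\right),\tag{12}$$

$$F_2={}_5F_4\left(\begin{matrix}-l,\ -l-\nu,\ -l-2\nu,\ n-l+1,\ -n-l-2\nu-1\\ \frac12-l-\nu,\ -2l-2\nu,\ -k-l-2\nu,\ k-l+1\end{matrix}\,\middle|\,z\right).\tag{13}$$

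These series are summed up to the degrees $n-k$ and $l$ respectively. In that range no denominator vanishes for any $\nu\ge0$.

### 4.3 Closed form

Suppose first that $\nu$ is irrational. The coefficients of (9) are odd in $t$. Besides $Y_0=Y$, the equation therefore has solutions $Y_1=t^{A+B}(1+\cdots)$ and $Y_2=t^{-A-B}(1+\cdots)$, with series in $t^2$.

Let $w_j=W(Y_0,Y_j)$ and $\omega_j=sw_j$ for $j=1,2$. Then $\omega_1$ and $\omega_2$ solve (11), and they are $Z^A$ and $Z^{-B}$ times power series in $z$ with nonzero constant terms. No exponent of (11) exceeds $A$ or $-B$ by a positive integer. Hence

$$\omega_1=\mathrm{const}\cdot Z^AF_1,\qquad\omega_2=\mathrm{const}\cdot Z^{-B}F_2,$$

with nonzero constants.

The constants $\langle Y_0,Y_1\rangle$ and $\langle Y_0,Y_2\rangle$ equal $t^{2A}$ and $t^{-2B}$ times Laurent series. Since $2A$ and $2B$ are irrational, both constants vanish. Now expand a $3\times3$ Wronskian along its first row. The cyclic sum of $Y_iw_{03}(Y_j,Y_{j'})$ is a determinant with two equal rows, so

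$$p\,W(Y_0,Y_1,Y_2)=\sum_{\rm cyclic}Y_i\langle Y_j,Y_{j'}\rangle=\langle Y_1,Y_2\rangle\,Y_0 .$$

The elementary identity $W(w_1,w_2)=Y_0\,W(Y_0,Y_1,Y_2)$ then gives

$$\omega_1\vartheta\omega_2-\omega_2\vartheta\omega_1=p\,W(w_1,w_2)=\langle Y_1,Y_2\rangle\,Y^2 .$$

The left side is a nonzero multiple of $z^{k-l}[(A+B)F_1F_2+z(F_1'F_2-F_1F_2')]$, and (7) fixes the constant. Both sides of the resulting identity are continuous in $\nu$, so the irrationality assumption can be dropped. We have proved the following.

**Theorem 1.** *For all $\nu\ge0$, $0\le l\le k\le n$ and real $\chi$, with $z=\sin^2\chi$ and $F_1,F_2$ given by (12) and (13),*

$$|U_{kl}(\chi)|^2=\Big(\frac{a_{l+1}\cdots a_k}{(k-l)!}\Big)^2z^{k-l}\left[F_1F_2+\frac{z\,(F_1'F_2-F_1F_2')}{k+l+2\nu+1}\right].\tag{14}$$

*The coefficient $U_{kl}$ is $i^{k-l}$ times the square root of (14) that is analytic in $\chi$ and positive for small $\chi>0$.*

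At $z=1$ this evaluates the perpendicular case of [2]. For $l=0$ the bracket collapses to a ${}_3F_2$, and (14) is Clausen's formula for the square of a Gegenbauer polynomial. For $\nu\to\infty$ the derivative term disappears, and $F_1,F_2$ become two Gauss series related by Euler's transformation. The result is the square of a Wigner function $d^{\,n/2}(2\chi)$, as expected in flat space.

The theorem also applies on the $d$-dimensional sphere. There the separated polynomials are [13]

$$\prod_{j=1}^d\rho_j^{\,n_j}C_{n_j}^{\lambda_j}(q_j/\rho_j),\qquad\rho_j^2=1-\sum_{i<j}q_i^2,\qquad\lambda_j=\nu+\frac{d-j+1}2+\sum_{i>j}n_i .$$

A rotation in the plane $(q_j,q_{j+1})$ affects only two factors. These form the two-dimensional basis with $n=n_j+n_{j+1}$, $k=n_{j+1}$ and $\nu$ replaced by $\lambda_{j+1}-\frac12$. Thus (14) applies to each such rotation, and these rotations generate $SO(d)$.

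## 5 Semiclassical limit of the interbasis coefficients

Fix $0<\chi<\pi/2$ and put $z=\sin^2\chi$. Let $n$ and $\nu$ tend to infinity with $\nu/N\to\eta\in(0,1)$. This is the limit $\hbar\to0$ at fixed $\alpha$, $R$ and energy $E$, and then $\eta=(1+2E/\alpha^2R^2)^{-1/2}$. We study

$$M_n(\chi)=\max_{k,l}|U_{kl}(\chi)| .$$

Put $h=1/N$, $\hat\nu=h\nu$, $\hat A=hA_k$ and $\hat B=hA_l$. For upper bounds we may pass to subsequences. We therefore assume that $(\hat A,\hat B)\to(A_*,B_*)\in[\eta,1]^2$.

Call this limit *exceptional* if

$$A_*^2+B_*^2=(1+\eta^2)z,\qquad A_*^2B_*^2=\eta^2z.\tag{15}$$

Such points exist exactly when $\sin\chi\ge2\eta/(1+\eta^2)$, that is, when

$$\chi\ge\chi_c=2\arctan\eta .$$

They lie in the open square. Indeed, the polynomial $w^2-(1+\eta^2)zw+\eta^2z$ is positive at $w=\eta^2$ and at $w=1$, and for $\chi\ge\chi_c$ its vertex lies between these values. For $\chi>\chi_c$ we have $A_*\neq B_*$.

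The column $(U_{jl})_j$ is an eigenvector of $H=h^2J_\chi$ with eigenvalue $\hat B^2$. By (4) and (5), $H$ has five diagonals in the basis $\Psi_j$.

### 5.1 Both indices near the ends

Suppose that $A_*,B_*\in\{\eta,1\}$. By (4), $a_j^2=O(j(n+1-j))$. In the rows $|j-k|\le\epsilon N$, the off-diagonal entries of $H$ are therefore as small as we wish, for small $\epsilon$ and large $n$.

The diagonal entries in these rows are close to $(1-z)\eta^2+z$ or to $1-z+z\eta^2$. Both numbers lie strictly between $\eta^2$ and $1$, so they differ from $B_*^2$. The eigenvalue equation then gives

$$|U_{jl}|\le\tfrac12\max_{|i-j|\le2}|U_{il}|$$

in these rows. Iteration shows that $U_{kl}$ is exponentially small.

### 5.2 Non-exceptional interior points

By the symmetry (6) we may now assume $\eta<A_*<1$. Identify $\Psi_j$ with $e^{iA_j\psi}$, so that $hA_j$ is the eigenvalue of $-ih\partial_\psi$. In the rows with $hA_j$ near $A_*$, the matrices $hL$ and $H$ are semiclassical operators with smooth symbols. By (4), the principal symbol of $hL$ is $\varrho(\xi)\cos\psi$, where

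$$\varrho(\xi)^2=1+\hat\nu^2-\xi^2-\hat\nu^2/\xi^2 .$$

The principal symbol of $ih^2[L,J]$ is $2\xi\varrho(\xi)\sin\psi$. So by (5), that of $H$ is

$$H_0(\xi,\psi)=\big(\xi\cos\chi+\varrho(\xi)\sin\chi\sin\psi\big)^2+\frac{\hat\nu^2z}{\xi^2}.\tag{16}$$

Both $\partial_\psi H_0$ and $\partial_\psi^2H_0$ vanish only if $\sin\psi=-1$ and $\xi\cos\chi=\varrho(\xi)\sin\chi$. In the limit, these conditions at $\xi=A_*$, together with $H_0=B_*^2$, are exactly (15). At a non-exceptional point we therefore have, for large $n$ and all $\psi$,

$$|H_0-\hat B^2|+|\partial_\psi H_0|+|\partial_\psi^2H_0|\ge\mathrm{const}>0\qquad\text{at }\xi=\hat A.\tag{17}$$

Choose a function $\rho(E)=\int\tilde\rho(t)e^{-itE}dt\ge0$ with $\rho(0)=1$ and $\tilde\rho\in C_c^\infty(-t_0,t_0)$. The spectral theorem gives

$$|U_{kl}|^2\le\int\tilde\rho(t)\,e^{it\hat B^2/h}\,\big(\Psi_k,e^{-itH/h}\Psi_k\big)\,dt .$$

For small $t_0$ the short-time WKB construction [14, Ch. 10] gives

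$$e^{-itH/h}\Psi_k=w(t,\psi)e^{i\Phi/h}+O_{L^2}(h),\qquad\partial_t\Phi+H_0(\partial_\psi\Phi,\psi)=0,\qquad\Phi|_{t=0}=\hat A\psi,$$

with $w$ smooth uniformly in $h$. The ends of the matrix do not enter here. By non-stationary phase, the approximate solution has Fourier coefficients $O(h^\infty)$ outside the rows considered, and Duhamel's formula then gives the error $O(h)$.

Write $\Phi=\hat A\psi-t\tilde H(t,\psi)$. Then $\tilde H$ is smooth, $\tilde H(0,\psi)=H_0(\hat A,\psi)$, and

$$|U_{kl}|^2\le\frac1{2\pi}\left|\iint\tilde\rho(t)\,w(t,\psi)\,e^{it(\hat B^2-\tilde H(t,\psi))/h}\,d\psi\,dt\right|+O(h).$$

Divide the circle by a partition of unity into arcs on which one term of (17) is bounded below, and take $t_0$ small.

- For the first term, integration by parts in $t$ gives $O(h)$.
- For the second or third term, the $\psi$-integral is $O((h/|t|)^{1/2})$, by integration by parts or by van der Corput's lemma [15, Ch. VIII]. This bound is integrable in $t$.

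Thus, at every non-exceptional point,

$$|U_{kl}|=O(h^{1/4}).\tag{18}$$

This order is always reached. By (5), the variance of $J$ in the state $\Psi_0^\chi$ is

$$z(1-z)\,a_1^2(A_1^2-A_0^2)^2+z^2a_1^2a_2^2=O(N^3).$$

The eigenvalues of $J$ are at least $2\nu$ apart. By Chebyshev's inequality, half of the probability $|U_{k0}|^2$ is carried by $O(N^{1/2})$ values of $k$. Therefore

$$M_n(\chi)\ge\mathrm{const}\cdot h^{1/4},\qquad \mathrm{const}>0.\tag{19}$$

### 5.3 Exceptional points

Here we use the sum (6). Put $\mu=hm$ and $d_0=(1+\hat\nu^2-\mu^2)/2$. Then $h^2d=d_0+O(h^2)$ and $4h^4\beta=d_0^2-\hat\nu^2$.

*Localization.* Define

$$\Delta(\mu)=(\hat A^2-d_0)^2+(\hat B^2-d_0)^2-2\cos2\chi\,(\hat A^2-d_0)(\hat B^2-d_0)-\sin^22\chi\,(d_0^2-\hat\nu^2).$$

Expansion gives

$$\Delta=(z\mu^2+X_1)^2-4(1-z)X_2,\qquad X_1=\hat A^2+\hat B^2-(1+\hat\nu^2)z,\qquad X_2=\hat A^2\hat B^2-\hat\nu^2z.\tag{20}$$

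By (15), $X_1,X_2\to0$, so $\Delta\to z^2\mu^4$.

The operators $S_\pm=h^2J_\pm$ and the smooth functions of $hL$ are bounded, and they commute up to $O(h)$ in norm. Moreover $4S_+S_-=d_0^2-\hat\nu^2+O(h)$. Put $K_1=h^2J-\hat A^2$ and $K_2=H-\hat B^2$. Up to $O(h^2)$,

$$\hat A^2-d_0=S_++S_--K_1,\qquad\hat B^2-d_0=e^{2i\chi}S_++e^{-2i\chi}S_--K_2 .$$

If we substitute these expressions into $\Delta$, the terms free of $K_1$ and $K_2$ cancel up to $O(h)$. So for any uniformly smooth $G$,

$$(G\Delta)(hL)=K_1G_1+G_2K_2+O(h),$$

with some operators $G_1,G_2$. Since $K_1\Psi_k=0$ and $K_2\Psi_l^\chi=0$, the matrix element of $(G\Delta)(hL)$ between these states is $O(h)$.

Let $f$ be a smooth cutoff, equal to $1$ near $\mu=0$ and supported in a small fixed interval $|\mu|\le\epsilon$. The choice $G=(1-f)/\Delta$ yields

$$U_{kl}=\sum_xf(\mu)\,e^{2i\chi x}u_xv_x+O(h).\tag{21}$$

*The components near $\mu=0$.* Define $\phi_A\in(0,\pi)$ by $\cos\phi_A=(\hat A^2-d_0)/\sqrt{d_0^2-\hat\nu^2}$, and put $\varrho_A=\varrho(\hat A)$. Then

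$$(d_0^2-\hat\nu^2)\sin^2\phi_A=\hat A^2(\varrho_A^2-\mu^2),\tag{22}$$

which is bounded below for $|\mu|\le\epsilon$.

Let $\Theta_A'=\phi_A$. Taylor expansion and (22) show that the two functions $(\varrho_A^2-\mu^2)^{-1/4}e^{\pm i\Theta_A/2h}$ satisfy (3), multiplied by $h^2$, with residual $O(h^2)$. Their Casoratian is bounded below. Variation of constants over $O(1/h)$ steps gives

$$u_x=C_A(\varrho_A^2-\mu^2)^{-1/4}\big[\cos(\Theta_A/2h+\gamma_A)+O(h)\big],\tag{23}$$

with constants $C_A>0$ and $\gamma_A$.

To find $C_A$, note that by (4) each moment $(\Psi_k,(hL)^j\Psi_k)$ equals $\frac1{2\pi}\int_0^{2\pi}(\varrho_A\cos\psi)^jd\psi+o(1)$. So the distribution of $\mu$ in the state $\Psi_k$ approaches the arcsine law $d\mu/(\pi\sqrt{\varrho_A^2-\mu^2})$. Testing against $f$ and comparing with (23), we get $C_A^2\sim4h/\pi$. The same formulas hold for $v_x$, with $B$ in place of $A$.

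*Reduction to an integral.* Substitution in (21) produces four exponentials. Their phase increments per step are $2\chi\pm\phi_A\pm\phi_B$. We have

$$\Delta=(d_0^2-\hat\nu^2)\big(\cos2\chi-\cos(\phi_A+\phi_B)\big)\big(\cos2\chi-\cos(\phi_A-\phi_B)\big).\tag{24}$$

The two brackets differ by $2\sin\phi_A\sin\phi_B\ne0$, and $\sin2\chi\neq0$. Since $\Delta(0)\to0$, exactly one of the four increments is close to a multiple of $2\pi$ on the support of $f$. Denote its difference from that multiple by $\Omega'(\mu)$.

By (24), $\Omega'=e(\mu)\Delta(\mu)$, where $e$ is uniformly smooth and bounded away from zero. At an exceptional point $\varrho_A\to A_*\cot\chi$ and $\varrho_B\to B_*\cot\chi$. With (15) and (22) this gives

$$|e(0)|\sim\frac1{2\sin2\chi\,\hat A\varrho_A\hat B\varrho_B}\to\frac1{2\eta^2\cos^2\chi\sin2\chi}.$$

By Poisson summation, the other three exponentials contribute $O(h^\infty)$, and the remaining sum may be replaced by an integral. Thus

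$$|U_{kl}|=\frac{1+o(1)}{2\pi}\left|\int\frac{f(\mu)\,e^{i\Omega(\mu)/2h}\,d\mu}{[(\varrho_A^2-\mu^2)(\varrho_B^2-\mu^2)]^{1/4}}\right|+O(h).\tag{25}$$

*Rescaling.* Put $\mu=\lambda y$, where $\lambda^5=2h/(|e(0)|z^2)\sim8\eta^2h\cot^3\chi$. By (20), the $y$-derivative of the phase in (25) is

$$\pm\frac{e(\lambda y)}{e(0)}\,(y^4+\kappa_1y^2+\kappa_2),\qquad\kappa_1=\frac{2X_1}{z\lambda^2},\qquad\kappa_2=\frac{X_1^2-4(1-z)X_2}{z^2\lambda^4}.$$

We compare the rescaled integral with the swallowtail integral

$$\mathcal S(\kappa_1,\kappa_2)=\int_{-\infty}^\infty\cos\Big(\frac{y^5}5+\kappa_1\frac{y^3}3+\kappa_2y\Big)dy .$$

After passing to a subsequence, there are two cases.

1. The pair $(\kappa_1,\kappa_2)$ converges. For large $y_0$, integration by parts bounds the part $|y|\ge y_0$ by $O(y_0^{-4})$, uniformly in $n$. On $|y|\le y_0$ the integrand converges uniformly, up to a constant phase. So the modulus of the rescaled integral is $(\varrho_A\varrho_B)^{-1/2}(|\mathcal S|+o(1))$.

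2. The number $\Lambda=\max(|\kappa_1|^{1/2},|\kappa_2|^{1/4})$ tends to infinity. We have $\lambda\Lambda\to0$, because $X_1,X_2\to0$. Put $y=\Lambda y'$. The normalized quartic is even and stays away from $y'^4$, so it has no triple real root, uniformly in $n$. Van der Corput's lemma, with derivatives of order at most three, bounds the part $|y'|\le2$ by $O(\Lambda\cdot\Lambda^{-5/3})$. Integration by parts bounds the rest by $O(\Lambda^{-4})$. The same estimates apply to $\mathcal S$, so both integrals tend to zero.

In particular, $\mathcal S$ is continuous and vanishes at infinity. Hence $|\mathcal S|$ attains a maximum

$$\mathcal S_{\max}\ge\mathcal S(0,0)=2\cdot5^{1/5}\,\Gamma(\tfrac65)\cos\tfrac\pi{10}>0 .$$

Since $\varrho_A\varrho_B\to\eta\sin\chi\cot^2\chi$, in both cases

$$N^{1/5}|U_{kl}(\chi)|=\frac{|\mathcal S(\kappa_1,\kappa_2)|}{\pi\,(16\,\eta\sin\chi\cos^4\chi)^{1/10}}+o(1).\tag{26}$$

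Finally, let $\chi>\chi_c$. Then $A_*\ne B_*$, so the map $(\hat A,\hat B)\mapsto(X_1,X_2)$ is a local diffeomorphism. Choose real $\hat A,\hat B$ for which $(\kappa_1,\kappa_2)$ tends to a maximum point of $|\mathcal S|$. Rounding to admissible $k,l$ changes $X_1,X_2$ by $O(h)$, and so changes $\kappa_1,\kappa_2$ by $O(h^{1/5})$. The maximum in (26) is therefore attained in the limit. Combining this with (18), (19) and Section 5.1, we obtain the following.

**Theorem 2.** *Let $n,\nu\to\infty$ with $\nu/N\to\eta\in(0,1)$, and put $\chi_c=2\arctan\eta$.*

*(i) If $0<\chi<\chi_c$, then $N^{1/4}M_n(\chi)$ stays between two positive constants.*

*(ii) If $\chi_c<\chi<\pi/2$, then*

$$\lim N^{1/5}M_n(\chi)=\frac{\mathcal S_{\max}}{\pi\,(16\,\eta\sin\chi\cos^4\chi)^{1/10}} .$$

*The maximizing indices accumulate only at the two points (15), and near these points the coefficients have the profile (26).*

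*(iii) If $\chi=\chi_c$, then $M_n(\chi)=O(N^{-1/5})$.*

In the flat limit $\eta\to1$ the critical angle tends to $\pi/2$ and regime (ii) disappears, in agreement with [7].

For integer $2\nu$, the $U_{kl}$ are Gelfand–Tsetlin matrix elements of $SO(2\nu+4)$ acting on spherical harmonics of degree $n$ [6]. Every $\chi\in(0,\pi/2)$ exceeds $\chi_c$ for some $\eta$. Hence at no such angle do these matrix elements obey a bound $Cn^{-1/4}$ with $C$ independent of the dimension.

We have not determined the limiting constant in (i) or the exact order at $\chi=\chi_c$. The elliptic bases are not treated here.
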